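\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.0cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bE}{\mathbf E}
\newcommand{\by}{\mathbf y}
\newcommand{\bx}{\mathbf x}
\newcommand{\cD}{\mathcal D}

\title{The exact phase boundary of the holographic color superconductor\\ in $d$ dimensions without confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Einstein-Maxwell model of color superconductivity (CSC) in $AdS_d$, $d\ge4$, has a condensed phase if and only if $N_c^2(d-2)(d-5)<32$. For every $N_c\ge2$ we also locate the phase boundary: the normal black brane minimizes the grand potential exactly when it is linearly stable. The competing states are fully backreacted, may have arbitrarily large amplitude, and need not have any symmetry. Hence neither a first order transition nor a crystalline phase can enlarge the CSC region. The proof uses a nonlinear Dirac equation. We obtain the exact equation of state above the critical temperature and two-sided bounds below it.
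\end{abstract}

\section{Introduction}
Cold and dense quark matter is expected to form a condensate of diquarks, known as the color superconducting (CSC) phase \cite{review}. The condensate may appear discontinuously, and it may break translations and form a crystal \cite{crystal}. A statement that a model has no CSC phase has to exclude both possibilities.

At strong coupling this phase can be modeled by holography \cite{Maldacena,Basu}. Ghoroku et al.\ \cite{Ghoroku} represented the diquark by a scalar of charge $q=2/N_c$ in $AdS_6$. They assumed a continuous transition, compared the effective mass with the Breitenlohner-Freedman (BF) bound of $AdS_6$, and obtained $N_c<1.89$. Larger $N_c$ was then sought by modifying the gravitational or the Maxwell action \cite{Nam1,Nam2}. Vu \cite{Vu} applied the same test in $AdS_d$ without confinement. He concluded that $N_c=2$ occurs only for $d=4$ and that $N_c\ge3$ never occurs.

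However, violation of the $AdS_d$ bound is not necessary for condensation. It is known that violating the bound of the near-horizon $AdS_2$ already produces an instability \cite{Gubser,HHH,DH,DMRS}. Denef and Hartnoll \cite{DH} found numerically in $d=4$ that this is the linear threshold, and Zheng \cite{Zheng} constructed spherical black holes with small hair near a linear threshold. The authors of \cite{Ghoroku} noticed that the $AdS_2$ bound fails for $N_c=2$, found no condensate, and left this point open. These works concern small or symmetric condensates. Can a large or inhomogeneous condensate be preferred while the normal phase is still linearly stable?

We show that it cannot, for any $d\ge4$ and $N_c\ge2$. We also show, for arbitrary mass and charge, that the $AdS_2$ bound is the exact condition for the normal phase to dominate at all temperatures. A CSC phase therefore exists precisely in the following cases.
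\begin{center}
\begin{tabular}{c|cccc}
$d$ & $4,\ 5$ & $6$ & $7,\ 8,\ 9$ & $\ge10$\\ \hline
$N_c$ & all & $1,\ 2$ & $1$ & none
\end{tabular}
\end{center}

The instability in these cases is the known $AdS_2$ mechanism. The new result is the matching lower bound on the grand potential. It is the Legendre transform of a sharp Penrose inequality, of the kind proposed on holographic grounds in \cite{EH}. Related results include a Penrose-type bound for three-dimensional data with toroidal infinity \cite{AHK}, positive energy theorems for charged AdS data \cite{Raulot}, and the sharp uncharged inequality for three-dimensional data with spherical infinity \cite{OAI}. They assume a dominant energy condition, which a scalar with $m^2<0$ violates. Our proof builds on Witten's spinor method \cite{Witten}, superpotentials \cite{Townsend}, the refined Kato inequality \cite{CGH} and Dirac operators with a potential \cite{CZ}. We let the potential depend on the norm of the spinor and on the static scalar mode of the normal phase.

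Section 2 sets up the model and the competing states. Section 3 states the theorems and studies the scalar mode. Section 4 proves the lower bound and derives the equation of state. Section 5 discusses what remains open.

\section{Model setup}
Put $k=d-2\ge2$ and $n=d-1$. With unit AdS radius and $16\pi G_N=1$, the action is
\begin{equation}
S_{\rm bulk}=\int d^dx\sqrt{-g}\Big(\mathcal R+kn-\frac14F^2-|D\psi|^2-m^2|\psi|^2\Big),\qquad D=\partial-iqA,
\end{equation}
where $q\ge0$ and $m^2>-n^2/4$. Near the boundary $\psi\simeq J_Cr^{-\Delta_-}+Cr^{-\Delta_+}$, with $2\Delta_\pm=n\pm\sqrt{n^2+4m^2}$. The source $J_C$ is set to zero and $C$ is the condensate. The CSC model of \cite{Ghoroku,Vu} has
\begin{equation}\label{csc}
q=2/N_c,\qquad m^2=2-d=-k .
\end{equation}
We put the boundary theory on a flat torus $(\mathbb T^k,g_0)$ of arbitrary shape and volume $\mathcal V$, and take $\mu\ge0$.

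\subsection{The normal phase}
The normal phase is the Reissner-Nordstr\"om (RN) brane
\begin{equation}\label{RN}
\begin{gathered}
ds^2=-V^2dt^2+\frac{dr^2}{V^2}+r^2g_0,\qquad A=\phi\,dt,\qquad \phi=\mu(1-z^{k-1}),\qquad z=\frac{r_+}r,\\
V^2=r^2f,\qquad f=1-(1+c)z^n+cz^{2k},\qquad c=\frac{(k-1)\mu^2}{2kr_+^2}.
\end{gathered}
\end{equation}
The blackening function of \cite{Vu} agrees with this solution of the Einstein equations only for $d=6$. The temperature and pressure are
\begin{equation}\label{Tp}
T=\frac\kappa{2\pi}=\frac{nr_+\tau}{4\pi},\qquad \tau=1-\frac{(k-1)c}n\in(0,1],\qquad p_N=(1+c)r_+^n .
\end{equation}
The ratio $T/\mu\propto\tau/\sqrt{1-\tau}$ increases with $\tau$. In the proofs we rescale $r$ and $g_0$ so that $r_+=1$.

A dot denotes $V\partial_r$, the derivative in proper distance. Define
\begin{equation}
\begin{gathered}
a=\dot V/V,\quad b=\dot r/r,\quad \sigma=a-b,\quad K=\sigma+nb,\quad L=\sigma+kb,\\
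E=\partial_r\phi,\quad e=E^2/2,\quad u=\phi/V,\quad G=a\sigma-e,\quad \eta=\sigma-uE/2,\quad U=q^2u^2-m^2 .
\end{gathered}
\end{equation}
Thus $-U$ is the effective mass squared of the scalar. From \eqref{RN},
\begin{equation}\label{bg}
knb^2+2kb\sigma+e=kn,\quad \dot b=b\sigma,\quad \dot\sigma=e-K\sigma,\quad \dot E=-kbE,\quad \dot u=E-au,
\end{equation}
and consequently
\begin{equation}\label{bg2}
\dot K=e-\sigma^2=b\sigma-G,\qquad \dot L=-G,\qquad KL=kn+G,\qquad \dot\eta=-K\eta .
\end{equation}
At the horizon $b,u=O(V)$, while $Va$, $V\sigma$, $VK$, $VL$ and $V\eta$ tend to $\kappa$.

\begin{lemma}\label{Lbg}
For $r>1$ we have $0<\eta\le\sigma$, $G\ge\eta^2$ and $u\sigma\le E$. Moreover
\begin{equation}\label{bounds}
0<b<1,\quad b\sigma\le n/2,\quad e<a\sigma<a^2,\quad K^2>kn,\quad VL\ge\kappa,\quad 0\le\frac{d\phi}{dV}<\sqrt2,\quad u^2<2 .
\end{equation}
\end{lemma}
\begin{proof}
The last equation of \eqref{bg2} gives $\eta=\kappa/(Vr^k)>0$, and $\eta\le\sigma$ by definition. From \eqref{bg},
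\begin{align*}
(G-\eta^2)^{\textstyle\cdot}&=-(2K-b)(G-\eta^2)+b(\eta^2+\sigma L),\\
(E-u\sigma)^{\textstyle\cdot}&=-(K+a)(E-u\sigma)+E(2b+\eta).
\end{align*}
So $V^2r^{2k-1}(G-\eta^2)$ and $V^2r^k(E-u\sigma)$ are nondecreasing. Both vanish at the horizon, so both are nonnegative. The bounds \eqref{bounds} now follow from the constraint in \eqref{bg}, from $G>0$ and $K^2>KL$, and from $(VL)^{\textstyle\cdot}=V(kab+e)$ and $d\phi/dV=E/a$.
\end{proof}
Since $dV/dr=a>0$, every background quantity can be regarded as a function of $V\in(0,\infty)$.

\subsection{The competing states}
A \emph{state} is a smooth solution of the constraint equations on a maximal slice $(\mathcal N,g)$, subject to (S1)--(S3) below. Let $\bE$ be its electric field and $\Pi$ the covariant normal derivative of $\psi$. From now on $D\psi$ is the spatial covariant derivative. The Hamiltonian and Gauss constraints imply
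\begin{equation}\label{constraints}
R_g\ge-kn+\tfrac12|\bE|^2+|\Pi|^2+|D\psi|^2+m^2|\psi|^2,\qquad |\dv\bE|\le2q|\psi||\Pi|,
\end{equation}
because magnetic fields and extrinsic curvature only increase $R_g$. For a hypersurface, $\nu$ is the unit normal pointing toward the AdS boundary and $H=\dv\nu$ is the mean curvature.
\begin{itemize}
\item[(S1)] $\mathcal N$ is connected and complete, without boundary. It has an end foliated by tori $\Sigma_r$, $r\ge r_0$, with induced metrics $r^2(g_0+O(r^{-n}))$ in $C^1$. On them $H=k+O(r^{-n})$, $\bE\cdot\nu=O(r^{-k})$ and $\psi=o(r^{-n/2})$. The energy and charge
\[
M=\lim_{r\to\infty}\int_{\Sigma_r}2r(k-H),\qquad Q=\lim_{r\to\infty}\int_{\Sigma_r}\bE\cdot\nu
\]
exist.
\item[(S2)] $\mathcal N$ admits a spin structure that is periodic on all circles of $\Sigma_r$.
\item[(S3)] The rest of $\mathcal N$ is compact, or is exhausted by compact regions with smooth inner boundaries $\Sigma'_j$. These lie at distances $\ell_j\to\infty$ from the end, and $\exp(-\ell_j)\sup_{\Sigma'_j}(|H|+|\bE|)\to0$.
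\end{itemize}
Condition (S2) is the assumption of no confinement. It excludes the AdS soliton and holds for every metric on $\mathbb R\times\mathbb T^k$. Condition (S3) allows a second AdS end behind a horizon, an extremal throat, or an infrared AdS or Lifshitz region. No symmetry is assumed.

The entropy is given by the Ryu-Takayanagi formula \cite{RT} for the whole boundary, $S=4\pi\mathcal A$. Here $\mathcal A$ is the infimum of $|\partial\mathcal U|$ over regions $\mathcal U$ that differ from the end by a bounded set. The grand potential is
\begin{equation}
\Omega=M-TS-\mu Q=M-2\kappa\mathcal A-\mu Q .
\end{equation}
For the two-sided RN slice, $\mathcal A$ is the horizon area and $\Omega=\Omega_N:=-p_N\mathcal V$.

\section{The emergence of color superconductivity}
We say that the normal phase \emph{dominates} at $(T,\mu)$ if every state has $\Omega\ge\Omega_N$. Otherwise $(T,\mu)$ lies in the \emph{CSC region}.

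\begin{theorem}\label{T1}
Let $d\ge4$, $q\ge0$ and $m^2>-n^2/4$. The normal phase dominates for all $T\ge0$ and all $\mu$ if and only if
\begin{equation}\label{BF2}
2q^2\le m^2+\tfrac14(d-1)(d-2).
\end{equation}
In that case, for $T>0$, every state with a nonzero condensate has $\Omega>\Omega_N$. For the model \eqref{csc}, the CSC region is nonempty if and only if $N_c^2(d-2)(d-5)<32$.
\end{theorem}
A state with $\psi\equiv0$ is a state for every value of $m^2$. By Theorem \ref{T1}, any state with $\Omega<\Omega_N$ therefore carries the scalar field, which justifies the name CSC region.

\begin{theorem}\label{T2}
Consider the model \eqref{csc} with $d\ge4$, $N_c\ge2$ and $\mu>0$. Let $T_c\in[0,\infty)$ be the threshold of linear stability of the RN brane, defined below. For $T>0$, the normal phase dominates if and only if $T\ge T_c$.
\end{theorem}

\subsection{The instability}
Linear stability means that the static energy
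\begin{equation}
I_\tau[\varphi]=\int_1^\infty r^k\big(V^2\varphi'^2-U\varphi^2\big)\,dr
\end{equation}
is nonnegative for all real smooth $\varphi$ on $[1,\infty)$ that vanish at large $r$. Let $\psi_0$ be the solution of
\begin{equation}\label{mode}
\ddot\psi_0+K\dot\psi_0+U\psi_0=0
\end{equation}
that is regular at the horizon, with $\psi_0(1)=1$. By Jacobi's criterion, $I_\tau\ge0$ exactly when $\psi_0$ has no zero.

At fixed $r$, $V^2$ increases with $\tau$ and $\phi^2\propto1-\tau$. Hence $I_\tau$ is continuous and nondecreasing in $\tau$, and the stable branes are those with $\tau\ge\tau_c$ for some $\tau_c\ge0$. This defines $T_c$. We will see in \eqref{Tcbound} that $\tau_c<1$ in the model \eqref{csc}.

If $0<\tau_c<1$, then $\psi_0$ has $J_C=0$ at $\tau_c$. Otherwise $r^{\Delta_-}\psi_0$ would be positive on $[1,\infty]$, and would remain so for slightly smaller $\tau$. Thus $T_c$ is the temperature of the usual nodeless zero mode.

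\begin{proposition}\label{Pinst}
If $I_\tau[\varphi]<0$ for some $\varphi$, there is a state with $\Omega<\Omega_N$. If \eqref{BF2} fails, this happens for all small $\tau$.
\end{proposition}
\begin{proof}
For small $\theta$, take vanishing extrinsic curvature and vector potential, and
\[
g=\frac{dr^2}{F}+r^2g_0,\qquad \psi=\theta\varphi,\qquad \Pi=\pm i\theta q\frac{\phi\sqrt F}{V^2}\varphi,\qquad \bE=\frac{\rho(r)}{r^k}\nu .
\]
The momentum constraint holds because $\Pi$ is imaginary. With the appropriate sign of $\Pi$, the other constraints read
\[
\rho'=2\theta^2q^2r^k\frac{\phi\varphi^2}{V^2},\qquad
\frac k{r^k}(r^{k-1}F)'=kn-\frac{\rho^2}{2r^{2k}}-\theta^2\Big[F\Big(\varphi'^2+\frac{q^2\phi^2\varphi^2}{V^4}\Big)+m^2\varphi^2\Big].
\]
Their coefficients are smooth on $[1,\infty)$. Solve them with $F(1)=0$ and the RN value $\rho(1)=(k-1)\mu$. For small $\theta$ we have $F'(1)>0$, and $F>0$ for $r>1$. The data then double smoothly across $r=1$, with $\Pi$ odd. They define a state with $\mathcal A=\mathcal V$, since projection onto $(\mathbb T^k,g_0)$ does not increase area.

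Now $M=k\mathcal V\lim r^{k-1}(r^2-F)$. Let $\delta\rho=\rho-(k-1)\mu$. Integration by parts gives
\[
\int_1^\infty\phi'\,\delta\rho\,dr=\mu\,\delta\rho(\infty)-2\theta^2\int_1^\infty r^kq^2u^2\varphi^2dr .
\]
Integrating the equation for $F$ therefore yields $\Omega-\Omega_N=\theta^2\mathcal VI_\tau[\varphi]+O(\theta^4)<0$.

At $\tau=0$ and small $x=r-1$ we have $V^2\simeq knx^2$ and $u^2\to2$. The infimum of $\int x^2\varphi'^2/\int\varphi^2$ over $C_c^\infty(0,x_0)$ is $1/4$ for every $x_0$. If \eqref{BF2} fails, some such $\varphi$ has $I_0[\varphi]<0$. By continuity $I_\tau[\varphi]<0$ for small $\tau$.
\end{proof}

\subsection{Consequences of linear stability}
The lower bound of Section 4 needs two functions of $V$. The first, $w$, is positive, bounded and $C^1$ up to $V=0$ (where it may vanish), and $\beta=\dot w/(aw)$ is bounded. The second, $\lambda$, is continuous on $(0,\infty)$ with values in $[0,1]$. Put
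\begin{equation}
\begin{gathered}
\alpha=n-\frac{ke}{a^2}=\frac{aK+kG}{a^2}\ge1,\qquad Z=\dot w-w^2+Kw-U,\\
N(\lambda)=\lambda-\frac{k-1}k\lambda^2-\frac1{k\alpha}\Big(\lambda-\frac{k\beta}2\Big)^2 .
\end{gathered}
\end{equation}
For $s\ge0$, which will stand for $|\psi|^2$, let $t=ws$ and
\begin{equation}\label{P}
P_0=G+\frac{K\sigma}n+\Big(K+\frac{2\lambda\sigma}n\Big)t-Us+\lambda\Big(1-\frac{k\lambda}n\Big)t^2,\qquad P_1=Zs+N(\lambda)t^2 .
\end{equation}
We call $(w,\lambda)$ \emph{admissible} if $P_0,P_1\ge0$ for all $V>0$ and $s\ge0$. Linear stability controls the term $Zs$. The remaining terms describe the backreaction of a condensate of any size.

\begin{lemma}\label{Lconst}
An admissible pair exists if \eqref{BF2} holds, or if $2q^2(1-\tau)\le m^2+n^2\tau/4$.
\end{lemma}
\begin{proof}
For constant $w$ and $\lambda=0$ we have $P_1=Zs$ and $P_0=G+K\sigma/n+(Z+w^2)s$. So $Z\ge0$ is enough. Under \eqref{BF2}, take $w=\sqrt{kn}/2$. Then $U\le kn/4$ and
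\begin{equation}\label{Zpos}
Z\ge w\big(K-\sqrt{kn}\big)>0 .
\end{equation}
In the second case take $w=n\sqrt\tau/2$. By \eqref{bg} and $e\le kn(1-\tau)$, we have $K^2=n^2+\sigma^2-ne/k\ge n^2\tau$. Also $u^2/(1-\tau)$ decreases with $\tau$, so \eqref{bounds} improves to $u^2\le2(1-\tau)$. Hence $Z\ge n^2\tau/4+m^2-2q^2(1-\tau)\ge0$.
\end{proof}

To reach $T_c$ itself we use the mode $\psi_0$.

\begin{lemma}\label{Lmode}
Let $2\le k\le4$, $m^2=-k$ and $q\le1$. If $I_\tau\ge0$, then $w=-\dot\psi_0/\psi_0$ belongs to an admissible pair.
\end{lemma}
\begin{proof}
Since $\psi_0$ has no zero, $w$ is smooth, is $O(V)$ at the horizon, and satisfies
\begin{equation}\label{ric}
\dot w=w^2-Kw+U,\qquad k\le U\le k+2 .
\end{equation}
In particular $Z=0$. Put $\zeta=\frac23\sigma+\frac13\eta=\sigma-uE/6$ and $\Gamma=K+\zeta$. We first show that
\begin{equation}\label{barriers}
U/\Gamma\le w<K .
\end{equation}

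\emph{Upper bound.} We have $(w-K)^{\textstyle\cdot}=w(w-K)+U-\dot K$ and $\dot K<n/2<U$. If $w$ reached $K$, then afterwards $w-K>0$ and $(w-K)^{\textstyle\cdot}\ge(w-K)^2$. So $w$ would blow up at finite proper distance, which is impossible.

\emph{Lower bound.} Since $\dot\zeta=\frac23e-K\zeta$ and $u\sigma\le E$,
\[
\dot\Gamma+\Gamma\zeta=\tfrac53e-(\sigma^2-\zeta^2)\ge\tfrac53e-\tfrac13uE\sigma\ge e .
\]
Also $\dot U=2q^2u(E-au)\le e/a$ and $\Gamma\le2a+(k-1)b$. Therefore $\Gamma\dot U/U\le e+b\sigma\le e+U$. It follows that $w_*=U/\Gamma$ obeys
\[
w_*^2-Kw_*+U-\dot w_*=\frac U{\Gamma^2}\Big(U+\dot\Gamma+\Gamma\zeta-\frac{\Gamma\dot U}U\Big)\ge0 .
\]
Hence $Vr^k(w-w_*)\exp\big(-\int_1^r(w+w_*)\,dr/V\big)$ is nondecreasing. It vanishes at the horizon, which proves \eqref{barriers}. In particular $w$ is positive and bounded.

\emph{Bounds on $\beta$.} The quantity $a\beta=w+U/w-K$ is convex in $w$. By \eqref{barriers} it is at most $\max(\zeta+U/\Gamma,\,U/K)$. We have $U\le\frac{k+2}{kn}KL$, and comparison of coefficients gives
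\[
KL\le(\tfrac53\sigma+nb)(\tfrac35\sigma+kb)\le\Gamma(\tfrac35\sigma+kb).
\]
In the other direction, $w+U/w\ge2\sqrt k\ge k$. Together with $\zeta\ge\frac23\sigma$, these estimates give
\begin{equation}\label{beta}
-a+k(1-b)\le a\beta\le\zeta+\frac{k+2}{kn}\Big(\frac35\sigma+kb\Big).
\end{equation}
So $\beta$ is bounded and $\beta>-1$.

\emph{Points with $\beta\ge0$.} Here we take $\lambda=1$. The inequality $N(1)\ge0$ means $|1-k\beta/2|\le\sqrt\alpha$. For $k=2$ and $k=3$, \eqref{beta} gives $\beta\le7/5$ and $\beta\le5/4$ respectively, so $|1-k\beta/2|\le1$. For $k=4$ we have $1-2\beta\le1$, and \eqref{beta} gives
\[
a(2\beta-1)\le\tfrac{52}{75}\sigma+\tfrac75b+\tfrac23\eta\le\tfrac45(\sigma+2b)+\tfrac35(2\eta)\le\sqrt{(\sigma+2b)^2+4\eta^2}\le\sqrt{aK+4G}=a\sqrt\alpha .
\]
Thus $P_1\ge0$. Next, $Us\le\Gamma t$, $G\ge\eta^2$, $K\ge\sigma$ and $n\le5$ give
\[
P_0\ge\eta^2+\frac{\sigma^2}5+\frac{t^2}5-\Big(\frac4{15}\sigma+\frac13\eta\Big)t\ge\Big(\frac15-\frac4{45}-\frac1{36}\Big)t^2=\frac{t^2}{12}.
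\]

\emph{Points with $\beta<0$.} Here $Kt-Us=(w^2-\dot w)s\ge0$, so $P_0\ge0$ for every $\lambda\in[0,1]$. The concave quadratic
\[
\alpha N(\lambda)=-\frac{(k-1)\alpha+1}k\lambda^2+(\alpha+\beta)\lambda-\frac{k\beta^2}4
\]
has its vertex in $[0,1]$. By \eqref{beta}, its discriminant divided by $\alpha$ is
\[
(1+\beta)\big(n-(k-1)\beta\big)-\frac{ke}{a^2}\ge\frac k{a^2}\big(na(1-b)-e\big).
\]
This is nonnegative, because
\[
kna(1-b^2)=a(e+2kb\sigma)\ge e(K+kb)\ge ek(1+b).
\]

So $N$ has real roots at every point, for either sign of $\beta$. Let $\lambda_+$ be the larger root and set $\lambda=\min(1,\lambda_+)$. This function is continuous and takes values in $[0,1]$. It equals $1$ where $\beta\ge0$, and $N(\lambda)\ge0$ everywhere.
\end{proof}

\section{The grand potential and the equation of state}
\begin{proposition}\label{Pmain}
Let $T>0$. If an admissible pair exists, every state satisfies $\Omega\ge\Omega_N$.
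\end{proposition}
We will construct a spinor whose squared norm $v$ plays the role of the lapse $V$ on the given state. All background functions are then evaluated at $V=v$, and $s=|\psi|^2$. We work on the compact region $\mathcal N'$ between a large torus $\Sigma_R$ and $\Sigma'=\Sigma'_j$. If the rest of $\mathcal N$ is compact, $\Sigma'$ is empty.

\subsection{A nonlinear Dirac equation}
Let $\gamma_i$ be Hermitian gamma matrices and $\cD=\gamma^i\nabla_i$. For a spinor $\epsilon$ put $v=|\epsilon|^2$ and $X_i=\langle\epsilon,\gamma_i\epsilon\rangle$. Then
\begin{equation}\label{X}
|X|\le v,\qquad \dv X=2\,{\rm Re}\langle\epsilon,\cD\epsilon\rangle .
\end{equation}
On the boundary let $\epsilon_\pm=\frac12(1\pm\gamma(\nu))\epsilon$, so that $X\cdot\nu=|\epsilon_+|^2-|\epsilon_-|^2$.

We use two standard facts \cite{HMR}. First, prescribing $\epsilon_+$ or $\epsilon_-$ on each boundary component is an elliptic boundary condition for $\cD$ (the MIT bag condition). The Fredholm alternative and the usual $W^{1,p}$ estimates therefore apply. Second, the Lichnerowicz formula integrates to
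\begin{equation}\label{Lich}
\int_{\mathcal N'}\big(4|\nabla\epsilon|^2-4|\cD\epsilon|^2+R_gv\big)=\Big(\int_{\Sigma_R}-\int_{\Sigma'}\Big)\big(4\,{\rm Re}\langle\epsilon,\cD_\Sigma\epsilon\rangle-2Hv\big).
\end{equation}
Here the intrinsic boundary Dirac operator $\cD_\Sigma$ is self-adjoint and anticommutes with $\gamma(\nu)$. By density, \eqref{Lich} holds for $W^{1,2}$ spinors.

Define
\begin{equation}
h=K+\lambda t,\qquad Y=2L+t,\qquad J=a+\frac t\alpha\Big(\lambda-\frac{k\beta}2\Big).
\end{equation}
Expanding in $t$, and using \eqref{bg2} and $L-kK/n=\sigma/n$, one finds
\begin{equation}\label{ident}
\frac hk-\frac V2\partial_VY=\frac\alpha kJ,\qquad
Yh-\frac knh^2-kn-Us=P_0,\qquad
P_0+\frac{h^2}{kn}-w^2s-\frac\alpha kJ^2=P_1 .
\end{equation}

The functions $h$ and $Y$ diverge like $1/V$ as $V\to0$, so we cut them off. Fix $0<\delta<1/3$ and $0<v_0<\min(\kappa,V(R))$. Put $v_1=v_0\delta^{1/\delta}$ and
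\begin{equation}
\chi(v)=\begin{cases}\delta v/v_1,&v\le v_1,\\ (v/v_0)^\delta,&v_1\le v\le v_0,\\ 1,&v\ge v_0.\end{cases}
\end{equation}
On the three intervals, $\vartheta=v\chi'/\chi$ equals $1$, $\delta$ and $0$. The function $\chi h$ is continuous and bounded on $[0,\infty)\times\mathcal N'$, and $\chi Y$ is locally Lipschitz. Also $\chi h\ge1$, because $K>1$, $vK\ge\kappa$ and $\chi\ge\min(1,v/v_0)$.

By (S2) the flat torus has parallel spinors. Transferring one to $\Sigma_R$ and using (S1), we obtain $\epsilon_0$ with
\begin{equation}\label{eps0}
\gamma(\nu)\epsilon_0=\epsilon_0,\qquad |\epsilon_0|^2=V(R),\qquad |\cD_\Sigma\epsilon_0|=O(R^{-n-1})|\epsilon_0| .
\end{equation}

\begin{lemma}
For $p>n$ there is $\epsilon\in W^{1,p}(\mathcal N')$ such that
\begin{equation}\label{Dirac}
\cD\epsilon=\tfrac12\chi h\,\epsilon,\qquad \epsilon_+=\epsilon_0\ \text{ on }\Sigma_R,\qquad \epsilon_-=0\ \text{ on }\Sigma' .
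\end{equation}
\end{lemma}
\begin{proof}
First replace $\chi h$ by a given continuous function $\hat h$ with $1\le\hat h\le\sup\chi h$. Suppose that $(\cD-\hat h/2)\epsilon=\Phi$, with homogeneous boundary conditions. Integrating \eqref{X} gives
\[
\int_{\mathcal N'}\hat h|\epsilon|^2+\int_{\partial\mathcal N'}|\epsilon|^2=-2\,{\rm Re}\int_{\mathcal N'}\langle\epsilon,\Phi\rangle ,
\]
so $\|\epsilon\|_2\le2\|\Phi\|_2$. The adjoint problem is $-\cD-\hat h/2$ with the opposite projections, and it obeys the same estimate. Hence the linear version of \eqref{Dirac} has a unique solution. By the elliptic estimate it is bounded in $W^{1,p}$ uniformly in $\hat h$, and it depends continuously on $\hat h$.

Given a continuous spinor $\hat\epsilon$, let $\hat h$ be $\chi h$ evaluated at $|\hat\epsilon|^2$, and solve the linear problem. This defines a continuous map of $C^0$ into a compact subset of $C^0$. Schauder's theorem gives a fixed point.
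\end{proof}

For this solution $\dv X=\chi hv\ge|X|$. Let $\varrho=\min(\operatorname{dist}(\cdot,\Sigma_R),\ell_j)$. Then $\dv(\exp(\varrho)X)\ge0$. Since $X\cdot\nu=v$ on $\Sigma'$ and $X\cdot\nu\le V(R)$ on $\Sigma_R$, we get
\begin{equation}\label{decay}
\int_{\Sigma'}v\le\exp(-\ell_j)\,V(R)\,|\Sigma_R| .
\end{equation}
Adding a divergence to \eqref{Lich} gives
\begin{equation}\label{master}
\int_{\Sigma_R}\mathcal B=\int_{\mathcal N'}\mathcal I+\int_{\Sigma'}\mathcal B,
\end{equation}
where
\begin{align*}
\mathcal I&=4|\nabla\epsilon|^2-4|\cD\epsilon|^2+R_gv+\dv(\chi YX-\phi\bE),\\
\mathcal B&=4\,{\rm Re}\langle\epsilon,\cD_\Sigma\epsilon\rangle-2Hv+\chi YX\cdot\nu-\phi\,\bE\cdot\nu .
\end{align*}

\subsection{The bulk term}
On $\{v=0\}$ we have $\mathcal I=0$ almost everywhere. Where $v>0$, put $\by=\nabla v/v$ and $\xi=X/v$, so that $|\xi|\le1$.

The spinors $\mathcal T_i=\nabla_i\epsilon-\gamma_i\cD\epsilon/n$ satisfy $\gamma^i\mathcal T_i=0$. By Cauchy-Schwarz, $|\mathcal T_1|^2\le\frac kn|\mathcal T|^2$ in every orthonormal frame. Moreover $|\nabla\epsilon|^2=|\mathcal T|^2+|\cD\epsilon|^2/n$ and $2\,{\rm Re}\langle\epsilon,\mathcal T_i\rangle=\nabla_iv-\chi hX_i/n$. This gives the refined Kato inequality
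\[
4|\nabla\epsilon|^2-4|\cD\epsilon|^2\ge v\Big(\frac nk\Big|\by-\frac{\chi h}n\xi\Big|^2-\frac kn\chi^2h^2\Big).
\]
For the other terms we use \eqref{constraints}, $\nabla\phi=(E/a)\nabla v$ and $|\nabla s|\le2|\psi||D\psi|$:
\begin{align*}
v\big(\tfrac12|\bE|^2+|\Pi|^2\big)-\dv(\phi\bE)&\ge-v\Big(\frac e{a^2}|\by|^2+q^2u^2s\Big),\\
v|D\psi|^2+\dv(\chi YX)&\ge v\Big(\chi^2Yh+\chi(V\partial_VY+\vartheta Y)\,\by\cdot\xi-\chi^2w^2s|\xi|^2\Big).
\end{align*}
Add the three inequalities and complete the square in $\by$ with \eqref{ident}. The result is
\begin{equation}\label{square}
\frac{\mathcal I}v\ge\frac\alpha k|\by-\chi J\xi|^2+\chi^2\Big(|\xi|^2P_1+(1-|\xi|^2)P_0\Big)+\vartheta\chi Y\,\by\cdot\xi-(1-\chi^2)(kn+Us).
\end{equation}
By admissibility, $\mathcal I\ge0$ where $v\ge v_0$.

The region $v<v_0$ produces the entropy. As $v\to0$, uniformly for bounded $s$,
\[
vJ\to\kappa,\qquad \frac\alpha k\to\frac nk,\qquad \frac{P_0}{J^2}\to1+\frac1n,\qquad \omega:=\frac Y{2J}\to1 .
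\]
For small $v_0$ we therefore have $J>0$, $\alpha\ge k$, $P_0\ge J^2$ and $0<\omega\le3/2$ in this region. Write $\by=\chi J(\xi+\bx)$. The first three terms of \eqref{square} add up to at least $\chi^2J^2W$, where
\[
W=|\bx|^2+1-|\xi|^2+2\vartheta\omega\big(|\xi|^2+\bx\cdot\xi\big).
\]
For $\vartheta=1$ we have $W\ge\omega(2-\omega)|\xi|^2\ge0$. For $\vartheta=\delta$ we have $2\delta\omega\le1$, so
\[
W\ge|\bx|^2+2\delta\omega(1-|\bx|)\ge2\delta\omega(1-3\delta)(1+|\bx|).
\]
The last step uses $|\bx|^2-4\delta\omega|\bx|+6\delta^2\omega\ge0$. On this interval $|\nabla\chi|=\delta\chi|\by|\le\delta\chi^2J(1+|\bx|)$, and $2v\omega J=vY\ge2\kappa$. Hence, almost everywhere on $\mathcal N'$,
\begin{equation}\label{bulk}
\mathcal I\ge2\kappa(1-3\delta)\,|\nabla\chi|\,\mathbf 1_{\{\chi>\delta\}}-C'v_0 ,
\end{equation}
where $C'$ is independent of $v_0$ and of the spinor.

\subsection{The boundary terms}
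On $\Sigma'$ the term with $\cD_\Sigma$ vanishes because $\epsilon_-=0$. Since $\phi\le\sqrt2\,v$, we have there
\[
\mathcal B\ge2\kappa\chi-(2|H|+\sqrt2|\bE|)v .
\]
By \eqref{decay} and (S3), the integral of the last term is bounded by a number $o_j$ that is independent of $v_0$ and $\delta$ and tends to zero as $j\to\infty$.

The function $\chi$ equals $1$ near $\Sigma_R$. For $0<l<1$, the set $\mathcal U_l=\{\chi>l\}\cup\{r\ge R\}$ is thus a competitor in the definition of $\mathcal A$. (Sets of finite perimeter are allowed, by smooth approximation.) The coarea formula gives
\begin{equation}\label{coarea}
\int_{\{\chi>\delta\}}|\nabla\chi|+\int_{\Sigma'}\chi\ge\int_\delta^1|\partial\mathcal U_l|\,dl\ge(1-\delta)\mathcal A .
\end{equation}
Combining \eqref{master}, \eqref{bulk} and \eqref{coarea},
\begin{equation}\label{lower}
\int_{\Sigma_R}\mathcal B\ge2\kappa(1-3\delta)(1-\delta)\mathcal A-C'v_0\operatorname{vol}\mathcal N'-o_j .
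\end{equation}

On $\Sigma_R$, write $V_R,L_R,\phi_R$ for the RN values at $r=R$, and put $v_-=|\epsilon_-|^2$. Then $v=V_R+v_-$ and $X\cdot\nu=V_R-v_-$. Since $L$ is positive and decreasing,
\[
YX\cdot\nu\le V_R(2L_R+s\sup w),\qquad |\phi-\phi_R|\le\sqrt2\,v_- .
\]
The term with $\cD_\Sigma$ integrates to $8\,{\rm Re}\int\langle\epsilon_-,\cD_\Sigma\epsilon_0\rangle\le\int(v_-+16|\cD_\Sigma\epsilon_0|^2)$. For large $R$ we have $2H-\sqrt2|\bE\cdot\nu|\ge1$, so the terms in $v_-$ have a nonpositive sum. Therefore
\begin{equation}\label{upper}
\int_{\Sigma_R}\mathcal B\le\int_{\Sigma_R}\Big(2V_R(L_R-k)+2V_R(k-H)-\phi_R\,\bE\cdot\nu+V_Rs\sup w+16|\cD_\Sigma\epsilon_0|^2\Big).
\end{equation}
The right side is independent of $v_0$, $\delta$ and $j$.

As $R\to\infty$, the last two terms of \eqref{upper} tend to zero by (S1) and \eqref{eps0}. The second and third tend to $M-\mu Q$. For the first, \eqref{bg2} gives $Vr^kL=\kappa+k(r^n-1)$, while $2Vr^k=2r^n-(1+c)+o(1)$. Hence
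\[
2Vr^k(L-k)\to2\kappa-2k+k(1+c)=1+c=p_N .
\]
In \eqref{lower} and \eqref{upper} let $v_0\to0$, $\delta\to0$, $j\to\infty$ and $R\to\infty$, in this order. We obtain
\[
p_N\mathcal V+M-\mu Q\ge2\kappa\mathcal A ,
\]
which proves Proposition \ref{Pmain}.\qed

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem \ref{T1}]
If \eqref{BF2} fails, Proposition \ref{Pinst} applies. If it holds, Lemma \ref{Lconst} and Proposition \ref{Pmain} give $\Omega\ge\Omega_N$ for $T>0$. The case $T=0$ follows by continuity. For the model \eqref{csc}, condition \eqref{BF2} reads $8/N_c^2\le(d-2)(d-5)/4$.

It remains to prove strictness. By \eqref{Zpos} and the limits of $VZ$ at $V=0$ and $V=\infty$, we have $VZ\ge c_0>0$. The argument after \eqref{square} applies equally to $P_0-Zs$ and $P_1-Zs$. So we may add $c_0\chi^2s$ to the right side of \eqref{bulk}. Note that $\chi^2\ge\int_{1/2}^1\mathbf 1_{\mathcal U_l}\,dl$.

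Increase $r_0$ so that $H\ge1$ on the end. The divergence theorem for $\nu$ on $\{r>r_0\}\setminus\mathcal U_l$ gives
\[
|\partial\mathcal U_l|\ge\big|\partial(\mathcal U_l\cup\{r>r_0\})\big|+\operatorname{vol}(\{r>r_0\}\setminus\mathcal U_l)\ge\mathcal A+\operatorname{vol}(\{r>r_0\}\setminus\mathcal U_l).
\]
Insert this in \eqref{coarea} for $l>1/2$ and take the same limits. Then
\[
\Omega-\Omega_N\ge\frac12\int_{r>r_0}\min\big(2\kappa,\,c_0|\psi|^2\big),
\]
which is positive if the condensate is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $T<T_c$ use Proposition \ref{Pinst}. Now let $T\ge T_c$, and note that $q\le1$. If $d\le6$, Lemma \ref{Lmode} gives an admissible pair. If $d\ge7$, then \eqref{BF2} holds and Lemma \ref{Lconst} gives one. In both cases Proposition \ref{Pmain} applies.
\end{proof}

The second case of Lemma \ref{Lconst} also gives an explicit bound. For every $N_c\ge1$, the CSC region of the model \eqref{csc}, and hence the unstable range, is contained in
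\begin{equation}\label{Tcbound}
\tau<\frac{32+4(d-2)N_c^2}{32+(d-1)^2N_c^2}<1 .
\end{equation}

\subsection{The equation of state}
Define the pressure by $p(T,\mu)=-\inf\Omega/\mathcal V$, with the infimum over all states. Let $N_c\ge2$ and restore $r_+$. For $T\ge T_c$, Theorem \ref{T2} gives
\begin{equation}
\begin{split}
p&=p_N=r_+^{d-1}+\frac{d-3}{2(d-2)}\mu^2r_+^{d-3},\\
r_+&=\frac1{d-1}\bigg(2\pi T+\sqrt{4\pi^2T^2+\frac{(d-1)(d-3)^2}{2(d-2)}\mu^2}\bigg),
\end{split}
\end{equation}
and the energy density is $(d-2)p$. If $N_c^2(d-2)(d-5)\ge32$, this is the equation of state at all temperatures.

Otherwise $T_c>0$. Since $S\ge0$, the grand potential of a given state does not decrease when $T$ is lowered. Theorem \ref{T2} then yields
\begin{equation}
p_N(T,\mu)<p(T,\mu)\le p_N(T_c,\mu),\qquad 0<T<T_c .
\end{equation}
These bounds hold whatever the spatial structure of the condensate.

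\section{Conclusion and discussion}
Without confinement, Einstein-Maxwell gravity has a CSC phase exactly when $N_c^2(d-2)(d-5)<32$. Three colors need no modification of the action in $d=4$ or $d=5$, contrary to the conclusion of \cite{Vu}. In the six-dimensional model of \cite{Ghoroku}, two colors do condense, while for three colors every deconfined state with a condensate has a higher grand potential than the RN brane at each $T>0$. For all $N_c\ge2$, the single linear equation \eqref{mode} determines the boundary of the CSC region in the nonlinear theory.

For $d=6$ and $N_c=2$ the $AdS_2$ bound is violated only weakly. The scaling argument of \cite{ILMS} then suggests that $T_c/\mu$ contains the small factor $\exp(-\pi\sqrt{20})$. This estimate is heuristic and is not used above, but it would explain why the numerical search in \cite{Ghoroku} found no solution.

Some questions remain. Below $T_c$ we have shown that states with a scalar field beat the normal phase, but we have not constructed the minimizer or decided whether it is homogeneous. For $N_c=1$ we have Theorem \ref{T1} and the bound \eqref{Tcbound}, but not the exact phase boundary. The proof also uses maximal slices and the spin condition (S2), so the competition with the confining AdS soliton needs a different argument.

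\end{document}
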